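\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions and notation}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CCC}{\mathsf{C}}
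\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\loc}{\mathsf{loc}}
\DeclareMathOperator{\kker}{\mathsf{ker}}

\begin{document}
\title{Large rigid modules and arbitrary ICE-closed subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all subcategories closed under images, cokernels and extensions (ICE-closed subcategories) by rigid objects which may be infinitely generated. Over a hereditary artin algebra of any representation type, they correspond bijectively to equivalence classes of partial tilting modules in the sense of Colpi and Trlifaj, and Enomoto's bijection is the finitely generated part of this correspondence. We deduce this from a bijection which holds for every skeletally small abelian category, and which also covers subcategories closed only under cokernels and extensions.
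\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider the category $\fmod\Lambda$ of finitely generated right modules over an artin algebra $\Lambda$. A subcategory is \emph{CE-closed} if it is closed under cokernels and extensions, and \emph{ICE-closed} if it is also closed under images. Enomoto \cite{En} studied these as a common framework for torsion classes and wide subcategories. For hereditary $\Lambda$, he extended the Ingalls--Thomas bijection \cite{IT} to a bijection between basic rigid modules and ICE-closed subcategories \emph{with enough $\Ext$-projectives}. This reaches every ICE-closed subcategory when $\Lambda$ is representation-finite. Over the Kronecker algebra, it already misses every tube and the category of preinjective modules.

Later generalizations drop heredity but keep a finiteness condition. Enomoto and Sakai \cite{ES} classified the \emph{doubly functorially finite} ICE-closed subcategories over any artin algebra by wide $\tau$-tilting modules. The bijections in \cite{HNW,Uc} concern subcategories attached to finitely generated $\tau$-rigid modules. For length categories, arbitrary ICE-closed subcategories have been described in other terms, through the lattice of torsion classes \cite{ES,En2}.

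In this paper we remove both hypotheses by allowing the rigid module to be infinitely generated. Write $\Add M$ for the class of summands of direct sums of copies of $M$, and $\kker M$ for the class of kernels of maps in $\Add M$. Call $M$ and $N$ \emph{equivalent} if $\Add M=\Add N$. A module $M$ over a hereditary ring is \emph{partial tilting} \cite{CT} if $\Ext^1(M,M)=0$ and the modules $X$ with $\Ext^1(M,X)=0$ are closed under direct sums. The second condition is automatic for finitely presented $M$. Let $D$ be the standard duality.

\begin{theoremi}[see Theorem \ref{thm:her}]\label{thm:A}
Let $\Lambda$ be a hereditary artin algebra. Then $M\mapsto\{X\in\fmod\Lambda\mid DX\in\kker M\}$ is a bijection between:
\begin{enumerate}
\item equivalence classes of partial tilting left $\Lambda$-modules;
\item all ICE-closed subcategories of $\fmod\Lambda$.
\end{enumerate}
\end{theoremi}

Without heredity, one imposes the same two conditions on $\kker M$ and adds one on images.

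\begin{theoremi}[see Theorem \ref{thm:noeth}]\label{thm:B}
Let $\Lambda$ be any artin algebra. Under the same map, the ICE-closed subcategories of $\fmod\Lambda$ correspond bijectively to the equivalence classes of left $\Lambda$-modules $M$ such that:
\begin{enumerate}
\item $\Ext^1(\kker M,M)=0$;
\item the modules $X$ with $\Ext^1(\kker M,X)=0$ are closed under direct limits;
\item the image of every map in $\Add M$ belongs to $\kker M$.
\end{enumerate}
\end{theoremi}

A subcategory with an $\Ext$-progenerator $P$ corresponds to $M=DP$ (Proposition \ref{prop:finite}). Hence, up to duality, the bijections of \cite{En} and \cite{ES} are restrictions of ours. Both theorems come from the following one, which needs no chain condition and no projective or injective objects.

\begin{theoremi}[= Theorem \ref{thm:main} for $\AA^{\op}$]\label{thm:C}
Let $\AA$ be any skeletally small abelian category. Its CE-closed subcategories are in bijection with the equivalence classes of K-rigid objects of $\Ind(\AA^{\op})$, and the ICE-closed ones correspond to the IK-rigid objects (Definition \ref{def:rigid}).
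\end{theoremi}

The main difficulty is that a module $M$ as above has no evident finitely generated kernels at all. Proposition \ref{prop:ft} produces them and shows that they determine $M$. Examples \ref{ex:kron} and \ref{ex:bool} show that the condition on direct limits cannot be omitted, and that in Theorem \ref{thm:C} it cannot be weakened to direct sums.

The closest earlier results on large modules are the following. Bazzoni and Herbera \cite{BH} proved that tilting classes are of finite type. Over a hereditary ring, their theorem matches tilting modules with resolving subcategories, but a partial tilting module is not determined by its $\Ext$-orthogonal class. Krause and \v{S}\v{t}ov\'\i\v{c}ek \cite{KSt} matched wide subcategories over hereditary rings with smashing localizations. \v{S}aroch \cite{Sa}, building on \cite{SS}, proved that a cotorsion pair of modules is of countable type if its right class is closed under direct limits. We adapt the reduced product argument of these last two papers, and use closure under kernels to reach finite type.

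\begin{org}
Section \ref{sec:2} states the main theorem and Section \ref{sec:3} proves it. Section \ref{sec:4} derives Theorems \ref{thm:A} and \ref{thm:B} and gives examples. Section \ref{sec:5} treats the description of ICE-closed subcategories as torsion classes in wide subcategories.
\end{org}

\begin{conv}
Subcategories are full, contain $0$ and are closed under isomorphisms. We fix a skeletally small abelian category $\AA$ and its ind-completion $\GG=\Ind\AA$. This is the locally coherent Grothendieck category whose finitely presented objects form $\AA$, see \cite{CB}. For example, if $\AA$ consists of the finitely presented modules over a right coherent ring $R$, then $\GG=\Mod R$. All $\Hom$ and $\Ext$ groups are taken in $\GG$.

We abbreviate ``finitely generated'' to ``f.g.'' and use the following standard facts freely. The subcategory $\AA\subset\GG$ is closed under kernels, cokernels, extensions and f.g.\ subobjects. An epimorphism from a f.g.\ object onto an object of $\AA$ has f.g.\ kernel. Every f.g.\ subobject of a quotient of $X$ is the image of a f.g.\ subobject of $X$. For an infinite cardinal $\kappa$, an object is \emph{$\kappa$-generated} if it is a sum of at most $\kappa$ f.g.\ subobjects.
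\end{conv}

\section{Definitions and the main result}\label{sec:2}
In order to work with direct limits, we use the dual closure conditions from now on.

\begin{definition}
A subcategory of $\AA$ is \emph{KE-closed} if it is closed under kernels and extensions, and \emph{IKE-closed} if it is also closed under images.
\end{definition}

Thus the (I)CE-closed subcategories of $\AA$ are the (I)KE-closed subcategories of $\AA^{\op}$. For $M\in\GG$ and $\XX\subset\GG$, we define $\Add M$, $\kker M$ and equivalence as in the introduction, and use the following notation.
\begin{itemize}
\item $\XX^\perp=\{Y\in\GG\mid\Ext^1(\XX,Y)=0\}$ and ${}^\perp\XX=\{Y\in\GG\mid\Ext^1(Y,\XX)=0\}$.
\item $\Filt\XX$ consists of the unions of continuous well-ordered chains $(X_\alpha)$ with $X_0=0$ and $X_{\alpha+1}/X_\alpha\in\XX$. Such objects are said to be \emph{filtered} by $\XX$.
\item $\loc\XX$ consists of the objects in which every f.g.\ subobject is contained in a subobject belonging to $\XX$.
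\item $\KK_M$ consists of the objects $X$ with an exact sequence $0\to X\to M^0\to M^1\to M^2\to\cdots$ in which every $M^n$ belongs to $\Add M$.
\item $\CCC(M)=\AA\cap\kker M$.
\end{itemize}

\begin{definition}\label{def:rigid}
An object $M\in\GG$ is \emph{K-rigid} if it satisfies (R1)--(R3) below, and \emph{IK-rigid} if it satisfies (R1)--(R4).
\begin{enumerate}[label=(R\arabic*)]
\item $M\in\KK_M^\perp$.
\item $\KK_M^\perp$ is closed under direct limits.
\item $\Ker f\in\loc\KK_M$ for every map $f$ in $\Add M$.
\item $\im f\in\loc\KK_M$ for every map $f$ in $\Add M$.
\end{enumerate}
\end{definition}

Conditions (R1) and (R2) give $\Add M\subset\KK_M^\perp$. In particular $M$ is rigid, and both notions depend only on the equivalence class of $M$.

\begin{theorem}\label{thm:main}
The map $M\mapsto\CCC(M)$ is a bijection from equivalence classes of K-rigid objects of $\GG$ to KE-closed subcategories of $\AA$. The subcategory $\CC=\CCC(M)$ is IKE-closed if and only if $M$ is IK-rigid. Moreover,
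\[
\KK_M=\loc\CC\cap{}^\perp(\CC^\perp)\qquad\text{and}\qquad\Add M=\KK_M\cap\CC^\perp .
\]
\end{theorem}

\section{Proof of the main theorem}\label{sec:3}

\subsection{Filtrations}
We quote three results. The first two are the Eklof lemma and the Eklof--Trlifaj construction, see \cite[Section 2]{SaSt}. The third is the Hill lemma \cite[Theorem 2.1]{St} for finitely presented factors.

\begin{lemma}\label{lem:quoted}
Let $\SS$ be a set of objects of $\GG$.
\begin{enumerate}
\item $(\Filt\SS)^\perp=\SS^\perp$.
\item Every $Y\in\GG$ has an exact sequence $0\to Y\to B\to F\to0$ with $B\in\SS^\perp$ and $F\in\Filt\SS$.
\item Suppose $\SS\subset\AA$ and $N\in\Filt\SS$. Then $N$ has a family $\HH$ of subobjects, closed under arbitrary sums, such that $V/U\in\Filt\SS$ for all $U\subset V$ in $\HH$, and every f.g.\ subobject of $N$ lies in a f.g.\ member of $\HH$.
\end{enumerate}
\end{lemma}

Next we record some closure properties.

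\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item For any $\XX\subset\GG$, the class $\XX^\perp$ is closed under products. If $\XX\subset\AA$, it is also closed under direct limits.
\item Let $\CC\subset\AA$ be KE-closed. Then $\loc\CC$ is closed under kernels, summands and extensions, contains $\Filt\CC$, and satisfies $\AA\cap\loc\CC=\CC$. If $\CC$ is closed under images, then so is $\loc\CC$.
\item Let $f\colon X\to Y$ be a map with $Y\in\loc\AA$. If $X$ is f.g.\ (resp.\ $\kappa$-generated), then so is $\Ker f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider $0\to B\to Y\to X\to0$ with $X\in\XX$, and let $B_i\in\XX^\perp$. If $B=\prod B_i$, then each projection $B\to B_i$ extends to $Y$, which gives a retraction. Suppose $B=\varinjlim B_i$ and $X\in\AA$. Choose $A\to Y$ with $A\in\AA$ such that $A\to X$ is epic, with kernel $A'\in\AA$. Our sequence is the pushout of $0\to A'\to A\to X\to0$ along a map $A'\to B$. This map factors through some $B_i$, so the sequence splits.

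(2) Let $f\colon X\to Y$ be a map in $\loc\CC$. Every f.g.\ subobject of $X$ lies in a subobject $X_0\in\CC$, and $f(X_0)$ lies in a subobject $Y_0\in\CC$ of $Y$. The kernels and images of these maps $X_0\to Y_0$ give the claims on kernels and images. A summand is the kernel of an idempotent.

Let $0\to X\to Y\to Z\to0$ be exact with $X,Z\in\loc\CC$, and let $Y_0\subset Y$ be f.g. After enlarging $Y_0$, its image $Z_0\subset Z$ belongs to $\CC$. Then $Y_0\cap X$ is f.g., so it lies in a subobject $X_0\in\CC$ of $X$. Now $Y_0+X_0$ is an extension of $Z_0$ by $X_0$, and so belongs to $\CC$. Thus $Y\in\loc\CC$. Since $\loc\CC$ is closed under directed unions, it contains $\Filt\CC$. The equality $\AA\cap\loc\CC=\CC$ is clear.

(3) If $X$ is f.g., then $\im f\in\AA$, so $\Ker f$ is f.g. If $X$ is $\kappa$-generated, write it as a directed union of at most $\kappa$ f.g.\ subobjects and apply this to each of them.
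\end{proof}

For countably generated objects we use the classical Mittag-Leffler argument.

\begin{lemma}\label{lem:ML}
Let $X$ be the union of a chain $X_0\subset X_1\subset\cdots$, and let $B$ satisfy $\Ext^1(X_n,B)=0$ for all $n$. Suppose that, for each $n$, every map $X_{n+1}\to B$ agrees on $X_n$ with a map $X_{n+2}\to B$. Then $\Ext^1(X,B)=0$.
\end{lemma}
\begin{proof}
Take an exact sequence $0\to B\to Y\to X\to0$. It has a section over each $X_n$. Let $s_n$ be a section over $X_{n+1}$, and choose a section $s$ over $X_{n+2}$. The difference $s_n-s\colon X_{n+1}\to B$ agrees on $X_n$ with some $h\colon X_{n+2}\to B$. Then $s_{n+1}=s+h$ is a section over $X_{n+2}$ which agrees with $s_n$ on $X_n$. The maps $s_n|_{X_n}$ obtained inductively glue to a section over $X$.
\end{proof}

The next lemma cuts a coresolution into small pieces, by a back-and-forth argument like those in \cite{St}.

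\begin{lemma}\label{lem:cut}
Let $\kappa$ be an infinite cardinal and $\NN\subset\loc\AA$. Suppose that every $N\in\NN$ has a family $\HH(N)$ of subobjects, closed under arbitrary sums, such that $V/U\in\NN$ for all $U\subset V$ in $\HH(N)$, and $N$ is a sum of $\kappa$-generated members of $\HH(N)$. Let $\XX$ be the class of objects $X$ with an exact sequence $0\to X\to N^0\to N^1\to\cdots$, where $N^n\in\NN$. Then every object of $\XX$ is filtered by $\kappa$-generated objects of $\XX$.
\end{lemma}
\begin{proof}
Let $N$ be the complex $N^0\to N^1\to\cdots$. Call a subcomplex $U$ \emph{admissible} if $U^n\in\HH(N^n)$ for all $n$ and $H^n(U)=0$ for $n>0$. The zero subcomplex is admissible, and so is the union of a chain of admissible subcomplexes.

Let $U$ be admissible and $Y\subset N^0$ f.g. The complex $(N/U,d)$ has terms in $\loc\AA$ and no cohomology in positive degrees. Call a subobject of $N^n/U^n$ \emph{small} if it is the image of a $\kappa$-generated member of $\HH(N^n)$. Every $\kappa$-generated subobject lies in a small one. Choose small subobjects $V_0^n$ such that $V_0^0$ contains the image of $Y$. Inductively choose small subobjects $V_{k+1}^n\subset N^n/U^n$ with
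\[
V_k^n+d(V_k^{n-1})\subset V_{k+1}^n,\qquad V_k^{n+1}\cap\Ker d\subset d(V_{k+1}^n),
\]
where $V_k^{-1}=0$. This is possible because $V_k^{n+1}\cap\Ker d$ lies in $\im d$ and is $\kappa$-generated by Lemma \ref{lem:closure}(3). The unions $V^n=\bigcup_kV_k^n$ are small and form a subcomplex without cohomology in positive degrees. Its preimage $U'\subset N$ is admissible, contains $Y$, and $U'/U$ has $\kappa$-generated terms in $\NN$.

By transfinite repetition we get a continuous chain $(U_\alpha)$ of admissible subcomplexes with $U_0=0$ and $\bigcup U_\alpha^0=N^0$. The objects $H^0(U_\alpha)$ filter $X$. Since $H^1(U_\alpha)=0$, the factors are $H^0(U_{\alpha+1}/U_\alpha)$. They belong to $\XX$, and they are $\kappa$-generated by Lemma \ref{lem:closure}(3).
\end{proof}

\subsection{From subcategories to rigid objects}
\emph{In this subsection, $\CC$ is a KE-closed subcategory of $\AA$.} Put
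\[
\widehat\CC=\loc\CC\cap{}^\perp(\CC^\perp).
\]
By Lemmas \ref{lem:quoted} and \ref{lem:closure}, this class contains $\Filt\CC$ and is closed under extensions and summands. The next lemma is a periodicity statement of the kind established in \cite{BHP,Po}. We prove the form that we need.

\begin{lemma}\label{lem:period}
If $0\to X\to N^0\to N^1\to\cdots$ is exact with all $N^n\in\Filt\CC$, then $X\in\widehat\CC$.
\end{lemma}
\begin{proof}
For any such sequence, $X$ and $N^0/X\cong\Ker(N^1\to N^2)$ belong to $\loc\CC$. It remains to show $\Ext^1(X,B)=0$ for $B\in\CC^\perp$. By Lemma \ref{lem:quoted}(3), Lemma \ref{lem:cut} applies to $\NN=\Filt\CC$ and $\kappa=\aleph_0$. By Lemma \ref{lem:quoted}(1), we may therefore assume that $X$ is countably generated.

Let $Y\subset X$ be f.g. Choose f.g.\ subobjects $U$ and $V$ with $Y\subset U\subset V\subset N^0$, such that $N^0/U\in\Filt\CC$ and the image of $V$ in $N^0/X$ belongs to $\CC$. Then $Y'=V\cap X$ is f.g.\ and contains $Y$. A map $h\colon Y'\to B$ extends to $V$, since $V/Y'\in\CC$. The restriction of this extension to $U$ extends to $N^0$. Hence $h$ agrees on $Y$ with a map $X\to B$.

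Now write $X$ as the union of a chain of subobjects $X_n\in\CC$ with $(X_n)'\subset X_{n+1}$, and apply Lemma \ref{lem:ML}.
\end{proof}

For each $C$ in a set of representatives of $\CC$, choose an exact sequence
\[
0\to C\to I_C\to F_C\to0\qquad(I_C\in\CC^\perp,\ F_C\in\Filt\CC)
\]
by Lemma \ref{lem:quoted}(2), and put $I(\CC)=\bigoplus_CI_C$. This follows the usual construction of a large tilting object from a resolving class, see e.g.\ \cite{AK}.

\begin{proposition}\label{prop:I}
Let $M=I(\CC)$.
\begin{enumerate}
\item $\Add M=\widehat\CC\cap\CC^\perp$. In particular, $M$ is independent of the choices up to equivalence.
\item $\KK_M=\widehat\CC$.
\item $M$ is K-rigid and $\CCC(M)=\CC$. If $\CC$ is IKE-closed, then $M$ is IK-rigid.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Direct sums of copies of $M$ belong to $\Filt\CC$, and to $\CC^\perp$ by Lemma \ref{lem:closure}(1). This gives one inclusion. Let $X\in\widehat\CC\cap\CC^\perp$, and let $p\colon M^{(J)}\to X$ be the evaluation map, where $J=\Hom(M,X)$. Every map $C\to X$ with $C\in\CC$ extends to $I_C$, and hence factors through $p$. Since $X\in\loc\CC$, it follows that $p$ is epic. Since $M^{(J)}\in\CC^\perp$, it also follows that $\Ker p\in\CC^\perp$. Thus $p$ splits.

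(2) Let $X\in\widehat\CC$, and take $0\to X\to B\to F\to0$ with $B\in\CC^\perp$ and $F\in\Filt\CC$. Then $F\in\widehat\CC$, and $B\in\Add M$ by (1). Iterating gives $X\in\KK_M$. Conversely, take a coresolution of $X\in\KK_M$ by $\Add M$. By adding complexes $M'\xrightarrow{1}M'$ with $M'\in\Add M$ in successive degrees, we can make every term a direct sum of copies of $M$. Then Lemma \ref{lem:period} applies.

(3) By (2) we have $\KK_M^\perp=\CC^\perp$, which gives (R1) and (R2). Lemma \ref{lem:closure}(2) gives
\[
\CC\subset\KK_M\subset\kker M\subset\loc\CC\subset\loc\KK_M .
\]
Hence (R3) holds and $\CCC(M)=\CC$. If $\CC$ is closed under images, the same lemma gives (R4).
\end{proof}

\subsection{From rigid objects to subcategories}
The following is the reduced product argument of \cite{SS} and \cite[Lemma 4.2]{Sa}. We let the product run over a set $T$ which may be larger than the directed set $I$. This will give one function $j$ which works for subobjects of all sizes at once.

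\begin{lemma}\label{lem:red}
Let $\BB\subset\GG$ be closed under products and direct limits, and let $X\in{}^\perp\BB$.
\begin{enumerate}
\item Let $(X_t,\,u_{ts}\colon X_s\to X_t)$ be a diagram indexed by a poset $T$. Let $I\subset T$ be a directed subset such that $X_i$ is f.g.\ for $i\in I$ and $X=\varinjlim_IX_i$, with canonical maps $u_i$. For each $t\in T$, let $b_t\colon X_t\to B_t$ be a map with $B_t\in\BB$. Then there are maps $g_t\colon X\to B_t$ and a function $j\colon I\to I$ with $j(i)\geq i$ such that
\[
g_tu_i=b_tu_{ti}\qquad\text{for all $i\in I$ and $t\geq j(i)$.}
\]
\item If $\BB$ contains the injective objects, then $X\in\loc\AA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $P=\prod_{t\in T}B_t$, $P_i=\prod_{t\not\geq i}B_t$ and $Q_i=\prod_{t\geq i}B_t$. The split exact sequences $0\to P_i\to P\to Q_i\to0$ form a direct system over $I$. Its limit is an exact sequence $0\to P_\infty\to P\to Q_\infty\to0$ with $P_\infty\in\BB$. The maps $(b_tu_{ti})_{t\geq i}\colon X_i\to Q_i$ form a morphism of direct systems, so they induce a map $X\to Q_\infty$. As $\Ext^1(X,P_\infty)=0$, it lifts to a map $(g_t)_t\colon X\to P$. The map $(g_tu_i-b_tu_{ti})_{t\geq i}\colon X_i\to Q_i$ becomes zero in $Q_\infty$. Since $X_i$ is f.g., it becomes zero in some $Q_{j(i)}$.

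(2) Write $X=\varinjlim_IX_i$ with $X_i\in\AA$. Apply (1) with $T=I$ and with monomorphisms $b_t$ into injective objects. For $t=j(i)$ we obtain $\Ker u_i=\Ker u_{ti}$, so $\im u_i\cong\im u_{ti}\in\AA$.
\end{proof}

We now come to the central step.

\begin{proposition}\label{prop:ft}
Let $\KK\subset\GG$ satisfy the following conditions.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Filt\KK=\KK$, and $\KK$ is closed under summands and kernels of epimorphisms.
\item $\KK^\perp$ is closed under direct limits, and equals $\SS^\perp$ for some set $\SS\subset\KK$.
\item If the kernel of a map in $\KK$ belongs to $\AA$, then it belongs to $\KK$.
\end{enumerate}
Then $\CC=\AA\cap\KK$ is KE-closed, $\KK\subset\loc\CC$ and $\KK^\perp=\CC^\perp$.
\end{proposition}
\begin{proof}
By (a) and (c), $\CC$ is KE-closed. Lemma \ref{lem:red} applies to $\BB=\KK^\perp$, so $\KK\subset\loc\AA$.

Let $X\in\KK$. For \emph{every} subobject $E\subset X$, choose an exact sequence
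\[
0\to E\xrightarrow{b_E}B_E\to F_E\to0\qquad(B_E\in\KK^\perp,\ F_E\in\Filt\SS\subset\KK).
\]
Apply Lemma \ref{lem:red}(1), with $T$ the poset of all subobjects of $X$ and $I$ the set of f.g.\ ones. We obtain maps $g_E\colon X\to B_E$ and, for each f.g.\ $Y\subset X$, a f.g.\ subobject $j(Y)\supset Y$ such that
\begin{equation}\label{eq:j}
g_E|_Y=b_E|_Y\qquad\text{whenever }j(Y)\subset E.
\end{equation}
Let $P_E$ be the pushout of $X\leftarrow E\to B_E$. It contains $X$ and $B_E$ as subobjects, and
\[
X\cap B_E=E,\qquad P_E/X\cong F_E,\qquad P_E/B_E\cong X/E .
\]
In particular $P_E\in\KK$.

\emph{Step 1: $X\in\loc\CC$.}
Let $Y\subset X$ be f.g.\ and put $E=j(Y)$. Let $\varphi\colon X\to P_E$ be the inclusion minus the composite $X\xrightarrow{g_E}B_E\subset P_E$. By \eqref{eq:j}, we have $Y\subset\Ker\varphi$. The inclusion of $\Ker\varphi$ in $P_E$ factors through $B_E$, so $\Ker\varphi\subset X\cap B_E=E$. Thus $\Ker\varphi$ is the kernel of $\varphi|_E$, and is f.g.\ by Lemma \ref{lem:closure}(3). Since $X\in\loc\AA$, it belongs to $\AA$. By (c), it belongs to $\CC$.

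\emph{Step 2: $X$ is filtered by countably generated objects of $\KK$.}
Call $E\subset X$ \emph{closed} if it is the sum of the f.g.\ subobjects $Y$ with $j(Y)\subset E$. Arbitrary sums of closed subobjects are closed. Every f.g.\ $Y$ lies in the countably generated closed subobject $\bigcup_nj^n(Y)$. Well-ordering these subobjects and taking partial sums, we obtain a filtration of $X$ by closed subobjects with countably generated factors.

If $E$ is closed, then $g_E|_E=b_E$ by \eqref{eq:j}. Hence $g_E$ and the identity of $B_E$ induce a retraction $P_E\to B_E$. So $X/E$ is a summand of $P_E$ and belongs to $\KK$. For closed $E\subset E'$, it follows from (a) that $E'/E=\Ker(X/E\to X/E')\in\KK$.

\emph{Step 3: $\Ext^1(X,B)=0$ for all $B\in\CC^\perp$.}
By Step 2 and Lemma \ref{lem:quoted}(1), we may assume that $X$ is countably generated. By Step 1, it is then the union of a chain of subobjects $X_n\in\CC$ with $j(X_n)\subset X_{n+1}$. Fix $n$ and put $E=X_{n+1}$. Step 1, applied to $F_E$, gives $F_E\in\loc\CC$. Hence there is a subobject $Z\subset B_E$ which contains $E$ and $g_E(X_{n+2})$ and satisfies $Z/E\in\CC$. Any map $h\colon E\to B$ extends to $h'\colon Z\to B$. By \eqref{eq:j}, the map $h'g_E\colon X_{n+2}\to B$ agrees with $h$ on $X_n$. Lemma \ref{lem:ML} completes the proof.
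\end{proof}

It remains to check that $\KK_M$ satisfies these hypotheses.

\begin{lemma}\label{lem:KM}
Let $M$ be K-rigid and $\KK=\KK_M$.
\begin{enumerate}
\item For every map $f$ in $\KK$, there is a map $\varphi$ in $\Add M$ such that $\Ker f\cong\Ker\varphi$, and $\im f$ is the kernel of a map from $\im\varphi$ to an object of $\Add M$.
\item $\KK$ satisfies conditions {\upshape(a)--(c)} of Proposition \ref{prop:ft}.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $\Add M\subset\KK^\perp$. An object belongs to $\KK$ if and only if it embeds in an object of $\Add M$ with cokernel in $\KK$.

(1) Let $f\colon X\to Y$. Take a coresolution $0\to X\to M^0\xrightarrow{d}M^1\to\cdots$ by $\Add M$, and an embedding $Y\subset M'\in\Add M$. Since $M^0/X\in\KK$, the map $f$ extends to $h\colon M^0\to M'$. Put $\varphi=(d,h)\colon M^0\to M^1\oplus M'$. Then $\Ker\varphi=\Ker f$, and the projection $\im\varphi\to M^1$ has kernel $h(X)=\im f$.

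(2) We begin with (a). Let $(X_\alpha)$ be a filtration of $X$ with factors $K_\alpha\in\KK$. Choose exact sequences $0\to K_\alpha\to M_\alpha\to K'_\alpha\to0$ with $M_\alpha\in\Add M$ and $K'_\alpha\in\KK$. We construct compatible monomorphisms $e_\alpha\colon X_\alpha\to\bigoplus_{\beta<\alpha}M_\beta$. Given $e_\alpha$, extend it to $X_{\alpha+1}$ using $\Ext^1(K_\alpha,\Add M)=0$, and take $X_{\alpha+1}\to K_\alpha\to M_\alpha$ as the new component. At limit ordinals, take direct limits. The snake lemma shows that $e_{\alpha+1}$ is monic and gives an exact sequence
\[
0\to\Coker e_\alpha\to\Coker e_{\alpha+1}\to K'_\alpha\to0 .
\]
Thus $X$ embeds in an object of $\Add M$ with cokernel in $\Filt\KK$. Iterating gives $X\in\KK$.

Let $0\to X\to Y\to Z\to0$ be exact with $Y,Z\in\KK$, and take $Y\subset M'\in\Add M$ with $M'/Y\in\KK$. Then $M'/X$ is an extension of $M'/Y$ by $Z$, so $M'/X\in\KK$ and $X\in\KK$. If $X$ is a summand of $Y\in\KK$, then $Y^{(\mathbb N)}\cong X\oplus Y^{(\mathbb N)}$, so $X$ is the kernel of an epimorphism in $\KK$. This proves (a).

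For (b), note that $\KK\subset\loc\AA$ by (R2) and Lemma \ref{lem:red}(2). Choose $\kappa$ such that $M$ is $\kappa$-generated. Let $\NN$ consist of the objects $M^{(J)}$, each with its family of subsums. As in the proof of Proposition \ref{prop:I}(2), $\KK$ is the class of objects with a coresolution by $\NN$. By Lemmas \ref{lem:cut} and \ref{lem:quoted}(1), we may take for $\SS$ a set of representatives of the $\kappa$-generated objects of $\KK$.

Finally, the kernel of a map in $\KK$ belongs to $\loc\KK$ by (1) and (R3). A f.g.\ object of $\loc\KK$ belongs to $\KK$, so (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:I}, $I(\CC)$ is K-rigid and $\CCC(I(\CC))=\CC$ for every KE-closed $\CC$.

Conversely, let $M$ be K-rigid and $\CC=\CCC(M)$. By (R3), we have $\CC=\AA\cap\KK_M$. Lemma \ref{lem:KM} and Proposition \ref{prop:ft} show that $\CC$ is KE-closed, $\KK_M\subset\loc\CC$ and $\KK_M^\perp=\CC^\perp$. Hence $M\in\widehat\CC\cap\CC^\perp=\Add I(\CC)$. On the other hand,
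\[
I(\CC)\in\Filt\CC\cap\CC^\perp\subset\KK_M\cap\KK_M^\perp .
\]
So $I(\CC)$ embeds in an object of $\Add M$ with cokernel in $\KK_M$, and this embedding splits. Thus $M$ is equivalent to $I(\CC)$. This proves the bijection, and the two formulas follow from Proposition \ref{prop:I}.

If $\CC$ is IKE-closed, then $M$ is IK-rigid by Proposition \ref{prop:I}(3). If $M$ is IK-rigid, then images of maps in $\Add M$ belong to $\loc\KK_M\subset\loc\CC$. By Lemmas \ref{lem:KM}(1) and \ref{lem:closure}(2), the image of any map in $\CC$ then belongs to $\AA\cap\loc\CC=\CC$.
\end{proof}

\section{Noetherian and hereditary categories}\label{sec:4}
In this section we simplify Definition \ref{def:rigid} in two cases. For an artin algebra $\Lambda$, the duality $D$ matches ICE-closed subcategories of $\fmod\Lambda$ with IKE-closed subcategories of $\fmod\Lambda^{\op}$. Hence Theorems \ref{thm:A} and \ref{thm:B} follow from Theorem \ref{thm:main} and the next two results, applied to $\AA=\fmod\Lambda^{\op}$.

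\begin{theorem}\label{thm:her}
Suppose that $\Ext^2$ vanishes on $\GG$, as it does for $\GG=\Mod R$ with $R$ any right hereditary ring. The following are equivalent for $M\in\GG$.
\begin{enumerate}
\item $M$ is partial tilting, that is, $M\in M^\perp$ and $M^\perp$ is closed under direct sums.
\item $M$ is K-rigid.
\item $M$ is IK-rigid.
\end{enumerate}
Consequently, $M\mapsto\CCC(M)$ is a bijection from equivalence classes of partial tilting objects of $\GG$ to IKE-closed subcategories of $\AA$.
\end{theorem}
\begin{proof}
The class $\KK_M$ contains $M$ and consists of subobjects of objects of $\Add M$. As $\Ext^2=0$, we get $\KK_M^\perp=M^\perp$. This class is closed under quotients, so it is closed under direct limits if and only if it is closed under direct sums. Thus (1) is equivalent to (R1) and (R2) together.

It remains to deduce (R3) and (R4) from (1). We use the argument of Happel and Ringel \cite[Lemma 4.1]{HR}. Let $f\colon M^0\to M^1$ be a map in $\Add M$ with cokernel $Q$. The map $\Ext^1(Q,M^0)\to\Ext^1(Q,\im f)$ is surjective. So $0\to\im f\to M^1\to Q\to0$ is the pushout of a sequence $0\to M^0\to Y\to Q\to0$. The pushout square gives an exact sequence
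\[
0\to M^0\to\im f\oplus Y\to M^1\to0,
\]
which splits. Hence $\im f\in\Add M$, and therefore $\Ker f\in\KK_M$.
\end{proof}

\begin{theorem}\label{thm:noeth}
Suppose that every object of $\AA$ is noetherian, and let $M\in\GG$.
\begin{enumerate}
\item $M$ is K-rigid if and only if it satisfies {\upshape(R1)}, {\upshape(R2)} and $\kker M=\KK_M$.
\item $M$ is IK-rigid if and only if $(\kker M)^\perp$ contains $M$ and is closed under direct limits, and $\im f\in\kker M$ for every map $f$ in $\Add M$.
\end{enumerate}
\end{theorem}
\begin{proof}
The condition on images in (2) implies $\kker M=\KK_M$ by iteration, so both ``if'' parts are clear. For the converses, we may assume $M=I(\CC)$. Let $f\colon M^0\to Y$ be a map in $\Add M$. After adding a summand to $Y$, we may assume that $Y$ has a filtration $(Y_\beta)$ with factors in $\CC$. By hypothesis, $\AA$ is closed under subobjects in $\GG$.

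(1) The objects $X_\beta=\Ker(M^0\to Y/Y_\beta)$ belong to $\loc\CC$ and form a continuous chain from $X_0=\Ker f$ to $M^0$. The factor $X_{\beta+1}/X_\beta$ embeds in $Y_{\beta+1}/Y_\beta$, so it is f.g. Hence $X_{\beta+1}=X_\beta+C$ for some subobject $C\in\CC$. Also $X_\beta\cap C=\Ker(C\to Y_{\beta+1}/Y_\beta)$ belongs to $\CC$. For $B\in\CC^\perp$, the exact sequence
\[
0\to X_\beta\cap C\to X_\beta\oplus C\to X_{\beta+1}\to0
\]
therefore shows that $\Ext^1(X_{\beta+1},B)\to\Ext^1(X_\beta,B)$ is surjective. So any extension of $X_0$ by $B$ can be prolonged along the chain, taking direct limits at limit ordinals, to an extension of $M^0$ by $B$. The latter splits, and hence so does the former. Thus $\Ker f\in\widehat\CC=\KK_M$.

(2) Now $\CC$ is closed under images, and so is $\loc\CC$. The objects $f(X_\beta)=\im f\cap Y_\beta$ filter $\im f$. Each factor is the image of a map $X_{\beta+1}\to Y_{\beta+1}/Y_\beta$, so it belongs to $\AA\cap\loc\CC=\CC$. Hence $\im f\in\Filt\CC\subset\KK_M$, and the assertion follows from (1).
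\end{proof}

Next we locate the finite bijections inside ours. Here $\AA$ is arbitrary.

\begin{proposition}\label{prop:finite}
Let $M$ be K-rigid, $\CC=\CCC(M)$, and $(U_i)$ a family of objects of $\AA$. The following are equivalent.
\begin{enumerate}
\item $M$ is equivalent to $\bigoplus U_i$.
\item Each $U_i$ belongs to $\CC\cap\CC^\perp$, and every $C\in\CC$ embeds in a finite direct sum of copies of the $U_i$ with cokernel in $\CC$.
\end{enumerate}
Thus $\CC$ has enough $\Ext$-injectives if and only if $M$ is equivalent to a direct sum of objects of $\AA$. An object of $\AA$ is equivalent to $M$ if and only if it is an $\Ext$-injective cogenerator of $\CC$.
\end{proposition}
\begin{proof}
(1) $\Rightarrow$ (2): We have $U_i\in\AA\cap\Add M\subset\CC\cap\CC^\perp$. Each $C\in\CC$ embeds in a direct sum of copies of the $U_i$ with cokernel in $\KK_M$. The image lies in a finite subsum $U$, and $U/C$ is a summand of that cokernel. So $U/C\in\AA\cap\KK_M=\CC$.

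(2) $\Rightarrow$ (1): Using the given embeddings to construct $I(\CC)$, we get $I(\CC)\in\Add\bigoplus U_i$. Conversely, $U_i\in\Add I(\CC)$ by Proposition \ref{prop:I}(1).
\end{proof}

We close this section with two examples on the role of (R2).

\begin{example}\label{ex:kron}
Let $\AA=\fmod\Lambda$ for the Kronecker algebra $\Lambda$ over a field $k$. If $\CC$ is the additive closure of a tube, then $I(\CC)$ is equivalent to the Pr\"ufer module of that tube. If $\CC$ consists of the preprojective modules, then $I(\CC)$ is equivalent to the Lukas tilting module (see \cite{AKT} for this module).

Let $G$ be the generic module, given by the maps $1,t\colon k(t)\to k(t)$. The class $\Add G$ is equivalent to $\Mod k(t)$ and is closed under kernels, images and extensions. So $G$ satisfies (R1), (R3) and (R4), and $\Ext^1(G,G^{(J)})=0$ for every set $J$. However, $\CCC(G)=0=\CCC(0)$. Hence ``partial tilting'' in Theorem \ref{thm:A} cannot be weakened to the rigidity of all direct sums of copies of $M$.
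\end{example}

\begin{example}\label{ex:bool}
Let $R$ be the Boolean ring of clopen subsets of the ordinal space $[0,\omega_1]$, and let $\GG=\Mod R$. The sets not containing $\omega_1$ form a maximal ideal $\mathfrak m$. It is the strictly increasing union of the ideals generated by $[0,\alpha]$ for $\alpha<\omega_1$. Put $M=R/\mathfrak m$. Then $\KK_M=\Add M$ consists of the modules killed by $\mathfrak m$. As $\mathfrak m^2=\mathfrak m$, conditions (R1), (R3) and (R4) hold.

Every countable subset of $\mathfrak m$ lies in a principal ideal contained in $\mathfrak m$. Therefore $\Hom(\mathfrak m,-)$ commutes with direct sums, and so does $\Ext^1(M,-)$. Thus $\KK_M^\perp$ is closed under direct sums. But $\mathfrak m$ is not finitely generated, so $\CCC(M)=0$. Hence Theorem \ref{thm:main} fails if direct limits are replaced by direct sums in (R2). This example is not noetherian, and we do not know whether direct sums suffice in Theorem \ref{thm:B}.
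\end{example}

\section{Torsion classes in wide subcategories}\label{sec:5}
The main theorem of \cite{En} also identifies ICE-closed subcategories in Dynkin type with torsion classes in wide subcategories. Here \emph{wide} means closed under kernels, cokernels and extensions, and a \emph{torsion class} is a subcategory closed under quotients and extensions. Enomoto and Sakai \cite{ES} extended this to length categories, and Kobayashi and Saito \cite{KoS} gave a different description for general abelian categories. For completeness, we show that this part also holds for every $\AA$. We again state the dual.

\begin{proposition}
A subcategory $\CC$ of $\AA$ is IKE-closed if and only if it lies in a wide subcategory $\WW$ and is closed under subobjects and extensions in $\WW$.
\end{proposition}
\begin{proof}
The ``if'' part is immediate. Let $\CC$ be IKE-closed, and let $\VV$ consist of the quotients $C_0/C_1$ with $C_1\subset C_0$ both in $\CC$. Consider a map $f\colon C_0/C_1\to C_0'/C_1'$ in $\VV$. The pullback of $C_0$ and $C_0'$ over $C_0'/C_1'$ is an extension of $C_0$ by $C_1'$. Replacing $C_0$ by this pullback and $C_1$ by its preimage, we may assume that $f$ is induced by a map $h\colon C_0\to C_0'$. The map $C_0\oplus C_1'\to C_0'$ has kernel $h^{-1}(C_1')$ and image $h(C_0)+C_1'$, so both belong to $\CC$. Hence $\Ker f$ and $\Coker f$ belong to $\VV$.

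Let $\WW$ consist of the objects with a finite filtration by $\VV$, and let $f\colon X\to Y$ be a map in $\WW$. First suppose $X\in\VV$. We show $\Ker f\in\VV$ and $\Coker f\in\WW$ by induction on the filtration length of $Y$. Choose $Y'\subset Y$ of smaller length with $Y/Y'\in\VV$. Then $X'=f^{-1}(Y')\in\VV$ and $\Ker f=\Ker(X'\to Y')$. Also $\Coker f$ is an extension of $\Coker(X\to Y/Y')$ by $\Coker(X'\to Y')$, which proves the claim.

For general $X$, choose $X'\subset X$ in $\VV$ with $X/X'$ of smaller length. Let $f'=f|_{X'}$, and let $f''\colon X/X'\to\Coker f'$ be the induced map. Then $\Coker f=\Coker f''$, and $\Ker f$ is an extension of $\Ker f''$ by $\Ker f'$. By induction, $\WW$ is wide, and $\Coker f\in\VV$ whenever $Y\in\VV$.

Finally, let $X\in\WW$ be a subobject of $C\in\CC$. Then $C/X\in\VV$, so $X\in\VV$. Thus $X$ is the image of a map in $\CC$, and $X\in\CC$.
\end{proof}

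\end{document}
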